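\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newcommand{\tow}{\operatorname{tow}}

\title{Short Proofs of Lower Bounds for Dynamic Distributed Task Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dynamic distributed task allocation, $n$ memoryless agents divide themselves among $k$ tasks to meet a changing demand. The \emph{switching cost} counts the agents that move when one unit of demand moves. Su and Wein proved that the worst-case switching cost is at least 3 whenever $n\geq 3$ and $k\geq 5$, and at least 4 whenever $n\geq 5$ and $k$ is large enough in terms of $n$.

We give short, self-contained proofs of both bounds over their full parameter ranges. The new step is that an agent can be deleted from any allocation rule of switching cost at most 2, leaving a rule of switching cost at most 2. This reduces the first bound to three agents and replaces the long case analysis of the original proof. For the second bound we use the shifted pair of demands of Berger, Kuszmaul, Polak, Tidor, and Wein, which we find with one application of the pigeonhole principle instead of the hypergraph Ramsey theorem.
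\end{abstract}

\section{Introduction}

An ant colony or a robot swarm has to spread its members over several tasks, and the number needed at each task varies over time. Reassignments are costly, so a small change in demand should disturb only a few agents. If the agents can neither communicate nor remember the past, then the allocation must be a function of the current demand alone, and this forces some extra movement. Su and Wein~\cite{SW} proved two lower bounds on this movement. The purpose of this paper is to simplify their proofs.

\subsection{Problem Statement}

The model is due to Su, Su, Dornhaus, and Lynch~\cite{SSDL}. There are $n$ agents and $k$ tasks.
\begin{itemize}
\item {\bf Demands.} A \emph{demand vector} $\vec v=(v_1,\dots,v_k)$ consists of non-negative integers with sum $n$. Two demand vectors are \emph{adjacent} if their $\ell_1$ distance is 2.
\item {\bf Allocations.} An \emph{allocation rule} gives each agent $a$ a task $f_a(\vec v)\in[k]$ for every $\vec v$, in such a way that each task $i$ receives exactly $v_i$ agents.
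\item {\bf Cost.} The \emph{maximum switching cost} of the rule is the largest value of $|\{a: f_a(\vec v)\neq f_a(\vec w)\}|$ over adjacent $\vec v,\vec w$.
\end{itemize}

\begin{question*}
For given $n$ and $k$, how small can the maximum switching cost be?
\end{question*}

\subsection{Past Work}

Su et al.~\cite{SSDL} observed that filling the tasks in order of agent ID costs at most $k-1$. They also showed that cost 1 is impossible for $n\geq2$, $k\geq3$, and that cost 2 is possible for $n\leq 6$, $k=4$.

Su and Wein~\cite{SW} proved the lower bounds of 3 and 4 stated below. Their proof of the bound of 3 is short when $n=3$. For $n\geq4$ they give a separate, much longer argument. It divides the tasks into two types relative to each demand vector, constrains these types through a series of case analyses, and then empties an ``intermediate'' task one unit at a time. We know of no other proof of this bound. Their proof of the bound of 4 classifies the local structure of a rule of cost 3, applies the hypergraph Ramsey theorem, and ends with two counting arguments.

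Berger, Kuszmaul, Polak, Tidor, and Wein~\cite{BKPTW} proved an upper bound of $O(\log n\log(nk))$, and a lower bound of $n$ when $k$ is at least a tower of height $\Theta(n)$. The latter gives the simplest earlier proof of the bound of 4 that we know. They color each set of $n$ tasks by the order in which the agents serve it. The hypergraph Ramsey theorem supplies $n+1$ tasks whose $n$-subsets all have one color, and every agent moves when the demand shifts from the first $n$ of these tasks to the last $n$. Kuszmaul~\cite{K} later obtained a nearly logarithmic lower bound through the study of history-independent storage allocation. These growing lower bounds do not address five tasks, where cost 4 is always achievable.

\subsection{Our results}

We prove the two theorems of Su and Wein from first principles. Let $\tow_1(x)=x$ and $\tow_{j+1}(x)=2^{\tow_j(x)}$.

\begin{theorem}\label{thm:3}
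If $n\geq3$ and $k\geq5$, then every allocation rule has maximum switching cost at least 3.
\end{theorem}

\begin{theorem}\label{thm:4}
If $n\geq4$ and $k\geq\tow_4(n^4)+2$, then every allocation rule has maximum switching cost at least 4.
\end{theorem}

In~\cite{SW}, the bound of 4 is proved for $n\geq5$ and $k\geq\tow_{n-1}(cn)$, for some constant $c$. Theorem~\ref{thm:4}, whose tower has fixed height, covers this range with $c=126$. Indeed, for $n\geq5$ we have $\tow_{n-1}(126n)=\tow_4(\tow_{n-4}(126n))$ and $\tow_{n-4}(126n)>n^4$.

\subsection{Our techniques}

\subsubsection{The $n\ll k$ regime}

Here the ideas come from earlier work. Our proof of Theorem~\ref{thm:3} for $n=3$ is Su and Wein's ``freezing'' argument, condensed and phrased in terms of a tournament.

For Theorem~\ref{thm:4} we look for a shifted pair of demands, as in~\cite{BKPTW}, but we shift only four units and leave the rest on one task. Only two sets need to share a color, so Ramsey's theorem is unnecessary. We use instead the classical argument that the shift graphs of Erd\H{o}s and Hajnal~\cite{EH} have large chromatic number, in the form that Laurinharju and Suomela~\cite{LS} used to reprove Linial's coloring lower bound. It takes a few lines, and we give it in full.

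\subsubsection{The remaining parameter regime}

Our main contribution is the passage from $n=3$ to all $n$ in Theorem~\ref{thm:3}. As Su and Wein point out, extra agents can help: a task with large demand can act as a reservoir, which supplies the other tasks at cost 2 as long as their demands stay small. So one cannot reduce to three agents by fixing $n-3$ units of demand on one task.

We fix an \emph{agent} instead, and let the extra unit of demand vary. To allocate $n$ agents using a rule for $n+1$, we add a unit of demand that the last agent will serve, and then ignore that agent. When the cost is at most 2, such a unit always exists, the result does not depend on which one we add, and any two adjacent demands can use the same one.

\section{Problem reformulation}

We use the reformulation of~\cite{SW}, in which demands are multisets and allocations are strings.

\subsection{Notation}

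The elements of $[k]$ are called \emph{characters}. For a multiset $R$ of characters, $R+t$ denotes $R$ with one more copy of $t$. Two multisets are \emph{adjacent} if they have the form $R+s$ and $R+t$ with $s\neq t$. A \emph{permutation} of a multiset is a string that lists its elements with their multiplicities. We write $Xt$ for the string $X$ followed by the character $t$, and $d$ for Hamming distance.

\subsection{Equivalence to the original problem}

An \emph{$(n,k)$-rule} is a function $\pi$ that sends every size $n$ multiset $S$ of $[k]$ to a permutation $\pi(S)$ of $S$. Its \emph{cost} is the maximum of $d(\pi(S),\pi(S'))$ over adjacent $S,S'$.

Identify $\vec v$ with the multiset containing $v_i$ copies of each $i$, and identify its allocation with the string $f_1(\vec v)\cdots f_n(\vec v)$. Then agents are positions, allocation rules are $(n,k)$-rules, and the maximum switching cost is the cost just defined.

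\section{The $n\ll k$ regime}

\subsection{Proof of Theorem~\ref{thm:3} for $n=3$}

\begin{theorem}[Special case of Theorem~\ref{thm:3}]\label{thm:base}
For $k\geq5$, no $(3,k)$-rule has cost at most 2.
\end{theorem}

\begin{proof}
Suppose that $\pi$ is such a rule. We use only the characters $1,\dots,5$. Each pair $\{x,y\}$ lies in three sets $\{x,y,z\}$ of distinct characters. Any two of the three strings $\pi(\{x,y,z\})$ agree in some position, which must hold $x$ or $y$. Two of these three agreements involve the same character, say $x$, so $x$ has the same position in all three strings. Draw the arc $x\to y$ and color it with this position. Drawing one arc for each pair gives a tournament on five vertices, with three colors.

Two arcs $x\to y$ and $x\to z$ have the same color, namely the position of $x$ in $\pi(\{x,y,z\})$. At most one vertex of a tournament has no outgoing arc. Hence there are two vertices $x,y$ whose outgoing arcs exist and all have the same color $i$. Say $x\to y$, and take an arc $y\to z$. Then both $x$ and $y$ occupy position $i$ of $\pi(\{x,y,z\})$, a contradiction.
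\end{proof}

\subsection{Proof of Theorem~\ref{thm:4}}

\begin{theorem}[Restatement of Theorem~\ref{thm:4}]
For $n\geq4$ and $k\geq\tow_4(n^4)+2$, every $(n,k)$-rule $\pi$ has cost at least 4.
\end{theorem}

\begin{proof}
For characters $x_1<x_2<x_3<x_4<k$, let $S(x_1,\dots,x_4)$ consist of these four characters and $n-4$ copies of $k$. Let the label $L(x_1,\dots,x_4)\in[n]^4$ list the positions of $x_1,\dots,x_4$ in $\pi(S(x_1,\dots,x_4))$. Label shorter increasing sequences, for $j=3,2,1$ in turn, by
\[
L(x_1,\dots,x_j)=\{L(x_1,\dots,x_j,y): x_j<y<k\}.
\]
There are at most $\tow_4(n^4)<k-1$ possible labels for a single character, so $L(x_1)=L(x_2)$ for some $x_1<x_2<k$.

Suppose that $j\leq3$ and $L(x_1,\dots,x_j)=L(x_2,\dots,x_{j+1})$. The label $L(x_1,\dots,x_{j+1})$ belongs to the set on the left, and hence to the set on the right. So it equals $L(x_2,\dots,x_{j+2})$ for some $x_{j+2}$ with $x_{j+1}<x_{j+2}<k$. Three such steps give
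\[
L(x_1,x_2,x_3,x_4)=L(x_2,x_3,x_4,x_5).
\]
The multisets $S(x_1,\dots,x_4)$ and $S(x_2,\dots,x_5)$ are adjacent. For $i=1,\dots,4$, the position that holds $x_i$ in the string of the first holds $x_{i+1}$ in the string of the second. So these strings differ in at least four positions.
\end{proof}

\begin{remark*}
With $D$ in place of 4, the same proof gives cost at least $D$ for all $n\geq D$ and $k\geq\tow_D(n^D)+2$.
\end{remark*}

\section{The remaining parameter regime}

It remains to prove Theorem~\ref{thm:3} for $n\geq4$. We do so by deleting agents one at a time.

\begin{lemma}\label{lem:delete}
Let $n\geq1$. If some $(n+1,k)$-rule has cost at most 2, then some $(n,k)$-rule has cost at most 2.
\end{lemma}

\paragraph{Lemma~\ref{lem:delete} implies Theorem~\ref{thm:3}.}
Let $n\geq3$ and $k\geq5$. Given an $(n,k)$-rule of cost at most 2, applying the lemma $n-3$ times yields a $(3,k)$-rule of cost at most 2. This contradicts Theorem~\ref{thm:base}.

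\begin{proof}[Proof of Lemma~\ref{lem:delete}]
Let $\pi$ be an $(n+1,k)$-rule of cost at most 2. The following two facts hold for every multiset $R$ of size $n$ and all characters $s,t$.
\begin{enumerate}
\item[(a)] \emph{If $\pi(R+s)$ ends in $t$, then $\pi(R+t)$ ends in $t$.}
\item[(b)] \emph{If $\pi(R+s)=Xs$ and $\pi(R+t)=Yt$, then $X=Y$.}
\end{enumerate}
Both are trivial for $s=t$. For $s\neq t$, passing from $\pi(R+s)$ to $\pi(R+t)$ changes at most two positions. In (a), the number of copies of $t$ goes up, so if the last position lost its $t$, then two other positions would have to gain one. In (b), $X$ and $Y$ are permutations of $R$, so if $X\neq Y$, then two positions would change besides the last. Either failure would require three changes.

Now define $\pi'(R)$ by choosing a character $t$ such that $\pi(R+t)$ ends in $t$, and deleting that last character:
\[
\pi(R+t)=\pi'(R)\,t.
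\]
Such a $t$ exists by (a), applied with any $s$. By (b), every such $t$ gives the same permutation $\pi'(R)$ of $R$. Thus $\pi'$ is an $(n,k)$-rule.

Let $Q+x$ and $Q+y$ be adjacent multisets of size $n$, and let $t$ be the last character of $\pi(Q+x+y)$. By (a), both $\pi(Q+x+t)$ and $\pi(Q+y+t)$ end in $t$. Since $Q+x+t$ and $Q+y+t$ are adjacent,
\[
d\bigl(\pi'(Q+x),\pi'(Q+y)\bigr)=d\bigl(\pi(Q+x+t),\pi(Q+y+t)\bigr)\leq2.\qedhere
\]
\end{proof}

\end{document}
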